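\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[margin=1.5in]{geometry}
\makeatletter
\@namedef{subjclassname@2020}{\textup{2020} Mathematics Subject Classification}
\makeatother

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}

\title[A short proof of the Lagrangian Willmore conjecture]{A short proof of the Lagrangian Willmore conjecture in $\mathbb{C}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D12, 53C42}
\keywords{Willmore energy, Lagrangian surface, Clifford torus, Lagrangian angle, Wirtinger's inequality.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Lee and Yeon that a closed oriented Lagrangian surface immersed in $\mathbb{C}^2$ has Willmore energy at least $2\pi^2$, and that only the Clifford torus attains this value. The inequality is obtained from one Cauchy--Schwarz estimate on the surface, weighted by the positive part of the action of the level sets of the Lagrangian angle. The other tools are Stokes' theorem, the coarea formula, and Wirtinger's inequality.
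\end{abstract}

\maketitle

\section{Introduction}\label{intro}
By a Clifford torus we mean the image of $S^1(r)\times S^1(r)\subset\C^2$, $r>0$, under a rigid motion. Its area is $4\pi^2r^2$, and the trace $\vec H$ of its second fundamental form has length $\sqrt2/r$. Its Willmore energy
$$
\W(\Sigma)=\frac14\int_\Sigma|\vec H|^2\,d\mu
$$
is therefore $2\pi^2$. That no torus in $\R^3$ has smaller energy was conjectured by Willmore~\cite{Willmore} and proved by Marques and Neves~\cite{MarquesNeves}.

Motivated by the problem of minimizing area among Lagrangian tori (see also Oh~\cite{Oh}), Minicozzi~\cite{Minicozzi} showed that $\W$ has a smooth minimizer among Lagrangian tori in $\C^2$, and conjectured that the minimum is $2\pi^2$. Special cases were treated by Topping~\cite{Topping} and Anciaux~\cite{Anciaux}. The conjecture was recently settled by Lee and Yeon~\cite{LeeYeon}, in the following form.

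\begin{mainthm}
Every smooth Lagrangian immersion $X:\Sigma\to\C^2$ of a closed oriented surface satisfies
\begin{align*}
\W(\Sigma)\geq 2\pi^2 .
\end{align*}
Equality holds exactly when $X$ is an embedding onto a Clifford torus.
\end{mainthm}

Lee and Yeon first reduce to embedded tori, using the Li--Yau inequality~\cite{LiYau}, and control the Lagrangian angle through the theorems of Viterbo~\cite{Viterbo} and Polterovich~\cite{Polterovich} on the Maslov class. They associate a planar convex body with the torus and prove a weighted curvature inequality for its boundary. This is done first when $\vec H$ has no zeros, and then in general by means of a Lebesgue decomposition and an approximation of the convex body.

A later preprint of Ni and Wang~\cite{NiWang} proves the Willmore inequality for all tori in every codimension. After the same reduction to tori, it gives a second route to the bound above. That argument uses the Li--Yau theorem for one range of conformal classes and separate estimates for three further ranges.

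The purpose of this paper is to give a direct and elementary proof of the theorem. It needs no reduction to embedded tori, no information on the Maslov class, and no convex geometry. It also makes no distinction between surfaces on which $\vec H$ has zeros and those on which it has none.

Here is the argument. Let $\theta$ be the Lagrangian angle, and let $l(s)$ and $\beta(s)$ be the length and the action of the level set $\{\theta=s\}$. Stokes' theorem and the isoperimetric inequality give
\begin{align*}
\int_\Sigma\varphi(\theta)\,d\mu=\int_{S^1}(\varphi\beta-\varphi'\beta')\,ds,\qquad 4\pi\beta\leq l^2,
\end{align*}
for all Lipschitz functions $\varphi$ on $S^1$. We take $\varphi=u:=\max\{\beta,0\}$. Then
\begin{align*}
4\pi\Big(\int_{S^1}u\,ds\Big)^2\leq\Big(\int_\Sigma\sqrt{u(\theta)}\,|\vec H|\,d\mu\Big)^2\leq 4\W(\Sigma)\int_{S^1}\big(u^2-(u')^2\big)\,ds,
\end{align*}
and Wirtinger's inequality bounds the last integral by $\frac1{2\pi}(\int u\,ds)^2$.

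The action function, the differential equation it satisfies, and the idea of combining the isoperimetric inequality on the level sets with the Cauchy--Schwarz inequality are due to Lee and Yeon~\cite{LeeYeon}. So is the plan of showing, in the equality case, that the level sets are round and $|\vec H|$ is constant. We prove everything that we use. Deriving isoperimetric inequalities by Fourier analysis, either of a curve or of a support function, goes back to Hurwitz~\cite{Hurwitz}.

Two things are new here. The truncation $u$ takes the place of the convex body and its curvature inequality. Moreover, the Cauchy--Schwarz inequality is applied once on the whole surface rather than on each level set. We thus never divide by the density of area with respect to $\theta$, so critical points and empty level sets need no special care. In the equality case, the same step shows at once that $|\vec H|$ is constant.

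Section~\ref{sec2} fixes notation. The two facts about $\beta$ are proved in Section~\ref{sec3}, and the theorem in Section~\ref{sec4}.

\par\smallskip\noindent\textbf{On the use of AI.}\enspace This paper was written by an AI model.

\section{Preliminaries}\label{sec2}
\subsection{The Lagrangian angle}
From now on, $X:\Sigma\to\C^2$ is a smooth Lagrangian immersion of a nonempty closed oriented surface, not necessarily connected. We identify tangent vectors with their images under $dX$. We write $D$ for the Euclidean derivative, $\nabla$ for the gradient and connection of $\Sigma$, and $h$ for the second fundamental form. For $v,w\in\C^2$, put $\det(v,w)=v_1w_2-v_2w_1$.

Since $X$ is Lagrangian, a positive orthonormal basis $(e_1,e_2)$ of $T_p\Sigma$ is a unitary basis of $\C^2$. The Lagrangian angle $\theta:\Sigma\to S^1=\R/2\pi\Z$ is the smooth map defined by
\begin{align*}
\det(e_1,e_2)=e^{i\theta}.
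\end{align*}
We use the classical identity $\vec H=i\nabla\theta$; see \cite{HarveyLawson}. The complex-valued $1$-form $\lambda:=\frac12\det(X,dX)$ on $\Sigma$ satisfies
\begin{align}\label{dlambda}
d\lambda=X^*(dz_1\wedge dz_2)=e^{i\theta}\,d\mu .
\end{align}

Where $\nabla\theta\neq0$, we always choose $e_1=\nabla\theta/|\nabla\theta|$. By Sard's theorem, almost every $s\in S^1$ is a regular value of $\theta$. For such $s$, the level set $\Gamma_s:=\theta^{-1}(s)$ is a finite, possibly empty, union of circles. We orient it by $e_2$ and denote its total length by $l(s)$. For a continuous function $f$ on $S^1$ and a smooth $1$-form $\eta$ on $\Sigma$, the coarea formula gives
\begin{align}\label{coarea}
\int_\Sigma f(\theta)|\vec H|\,d\mu=\int_{S^1}f\,l\,ds,\qquad
\int_\Sigma d\theta\wedge\eta=\int_{S^1}\Big(\int_{\Gamma_s}\eta\Big)\,ds .
\end{align}
For the second identity, note that $d\theta\wedge\eta$ equals $\eta(e_2)|\nabla\theta|\,d\mu$ where $\nabla\theta\neq0$ and vanishes elsewhere.

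\subsection{Wirtinger's inequality}
If $f:\R/2\pi R\Z\to\R^n$ is Lipschitz with mean value $\bar f$, then
\begin{align}\label{wirtinger}
\int_0^{2\pi R}|f-\bar f|^2\,dt\leq R^2\int_0^{2\pi R}|f'|^2\,dt,
\end{align}
with equality only if $f=\bar f+A\cos(t/R)+B\sin(t/R)$ for constant vectors $A$ and $B$. Both statements are immediate from Parseval's identity.

\section{Actions of the level sets}\label{sec3}
\subsection{Action functions}
Following \cite{LeeYeon}, define real numbers $\alpha(s)$ and $\beta(s)$ at each regular value $s$ by
\begin{align*}
\alpha(s)-i\beta(s):=e^{-is}\int_{\Gamma_s}\lambda .
\end{align*}

\begin{lemma}\label{lem:stokes}
After a change on a null set, $\beta$ is Lipschitz on $S^1$ and $\beta'=\alpha$ almost everywhere. For every Lipschitz function $\varphi:S^1\to\R$,
\begin{align}\label{weak}
\int_\Sigma\varphi(\theta)\,d\mu=\int_{S^1}(\varphi\beta-\varphi'\beta')\,ds .
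\end{align}
\end{lemma}
\begin{proof}
By \eqref{dlambda} and Stokes' theorem on the region between two regular level sets, any two values of $\int_{\Gamma_s}\lambda$ differ by at most $\mathrm{Area}(\Sigma)$ in modulus. Thus $\alpha$ and $\beta$ are bounded.

For smooth real $\varphi$, we have
\begin{align*}
d\big(\varphi(\theta)e^{-i\theta}\lambda\big)=\varphi(\theta)\,d\mu+\big(\varphi'(\theta)-i\varphi(\theta)\big)e^{-i\theta}\,d\theta\wedge\lambda .
\end{align*}
The left side has integral zero over $\Sigma$, so \eqref{coarea} yields
\begin{align*}
\int_\Sigma\varphi(\theta)\,d\mu=\int_{S^1}(\varphi\beta-\varphi'\alpha)\,ds+i\int_{S^1}(\varphi'\beta+\varphi\alpha)\,ds .
\end{align*}
The imaginary part says that the bounded function $\alpha$ is the weak derivative of $\beta$, which proves the first assertion. The real part is then \eqref{weak} for smooth $\varphi$. The Lipschitz case follows by mollification, under which $\varphi$ converges uniformly and $\varphi'$ converges in $L^1$.
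\end{proof}

\subsection{An isoperimetric estimate}
The next lemma is the classical isoperimetric inequality for the action of a loop, applied to $\Gamma_s$.

\begin{lemma}\label{lem:iso}
For almost every $s\in S^1$,
\begin{align}\label{iso}
4\pi\sqrt{\beta(s)^2+\beta'(s)^2}\leq l(s)^2 ,
\end{align}
and the following holds. If $\beta(s)=\pi R^2$ and $l(s)=2\pi R$ with $R>0$, then
\begin{align}\label{circle}
X(\Gamma_s)=\{c+R(a\cos t+b\sin t): t\in\R\}
\end{align}
for some $c\in\C^2$ and some unitary basis $(a,b)$ of $\C^2$, and along $\Gamma_s$ we have
\begin{align}\label{frame}
e_1=\frac{i}{R}(X-c),\qquad D_{e_2}e_2=\frac{i}{R}\,e_1 .
\end{align}
\end{lemma}
\begin{proof}
Let $s$ be a regular value at which $\beta$ was not changed and $\beta'(s)=\alpha(s)$. Consider a component $C$ of $\Gamma_s$, of length $\ell$. Parametrize $X|_C$ by $\gamma:\R/\ell\Z\to\C^2$ with $\gamma'=e_2$, and let $c$ be the mean value of $\gamma$. Expand
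\begin{align*}
\gamma-c=xe_1+ye_2,
\end{align*}
where $x$ and $y$ are complex-valued and $|x|^2+|y|^2=|\gamma-c|^2$. Since $\det(\gamma-c,\gamma')=xe^{is}$ and $\int\det(c,\gamma')\,dt=0$, we have
\begin{align*}
e^{-is}\int_C\lambda=\frac12\int_0^\ell x\,dt .
\end{align*}
The Cauchy--Schwarz inequality and \eqref{wirtinger} give
\begin{align}\label{loop}
\frac12\int_0^\ell|x|\,dt\leq\frac12\int_0^\ell|\gamma-c|\,dt\leq\frac12\Big(\ell\int_0^\ell|\gamma-c|^2\,dt\Big)^{1/2}\leq\frac{\ell^2}{4\pi}.
\end{align}
Summing over the components and using $\sum\ell_j^2\leq(\sum\ell_j)^2$ proves \eqref{iso}.

Now let $\beta(s)=\pi R^2>0$ and $l(s)=2\pi R$. Then $\sum\ell_j^2=(\sum\ell_j)^2$, so there is exactly one component. Moreover,
\begin{align*}
\frac{\ell^2}{4\pi}=\beta(s)=\frac12\int_0^\ell\mathrm{Re}(ix)\,dt\leq\frac12\int_0^\ell|x|\,dt,
\end{align*}
so equality holds here and throughout \eqref{loop}. Hence $ix=|x|=|\gamma-c|=R$ and $y=0$. This is the first identity in \eqref{frame}. Equality in \eqref{wirtinger} gives
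\begin{align*}
\gamma(t)=c+R\big(a\cos(t/R)+b\sin(t/R)\big).
\end{align*}
Evaluating $\gamma$ and $\gamma'$ at $t=0$ shows that $(a,b)$ is the unitary basis $(-ie_1,e_2)$ at that point. Finally, $\gamma''=-(\gamma-c)/R^2=ie_1/R$.
\end{proof}

\section{The Willmore inequality and its equality case}\label{sec4}
We begin with the lower bound.

\begin{prop}\label{prop:ineq}
The immersion $X$ satisfies $\W(\Sigma)\geq2\pi^2$.
\end{prop}
\begin{proof}
Set $u:=\max\{\beta,0\}$ and $m:=\int_{S^1}u\,ds$. Taking $\varphi=1$ in \eqref{weak}, we find
\begin{align*}
m\geq\int_{S^1}\beta\,ds=\mathrm{Area}(\Sigma)>0 .
\end{align*}
The function $u$ is Lipschitz, with $u'=\beta'$ almost everywhere on $\{\beta>0\}$ and $u'=0$ almost everywhere on $\{\beta\leq0\}$. Taking $\varphi=u$ in \eqref{weak} and applying \eqref{wirtinger}, we obtain
\begin{align*}
\int_\Sigma u(\theta)\,d\mu=\int_{S^1}\big(u^2-(u')^2\big)\,ds\leq\frac{m^2}{2\pi}.
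\end{align*}
By \eqref{iso}, $4\pi u\leq l^2$ almost everywhere. Hence \eqref{coarea} and the Cauchy--Schwarz inequality give
\begin{align}\label{chain}
\begin{split}
4\pi m^2\leq\Big(\int_{S^1}\sqrt u\;l\,ds\Big)^2&=\Big(\int_\Sigma\sqrt{u(\theta)}\,|\vec H|\,d\mu\Big)^2\\
&\leq4\W(\Sigma)\int_\Sigma u(\theta)\,d\mu\leq4\W(\Sigma)\,\frac{m^2}{2\pi}.
\end{split}
\end{align}
Dividing by $m^2$ gives $\W(\Sigma)\geq2\pi^2$.
\end{proof}

It remains to determine when the bound is attained.

\begin{prop}\label{prop:eq}
If $\W(\Sigma)=2\pi^2$, then $X$ is an embedding onto a Clifford torus.
\end{prop}
\begin{proof}
All three inequalities in \eqref{chain} are now equalities. The first gives $l^2=4\pi\beta$ almost everywhere on $\{\beta>0\}$, and then \eqref{iso} forces $\beta'=0$ almost everywhere on this set. So $u'=0$ almost everywhere, and $u$ is a positive constant, say $\pi R^2$ with $R>0$. Thus $\beta=\pi R^2$, and $l=2\pi R$ almost everywhere.

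The second equality says that $|\vec H|$ is a constant multiple of $\sqrt{u(\theta)}$, so it is a constant $k$. By \eqref{coarea},
\begin{align*}
8\pi^2=k\int_\Sigma|\vec H|\,d\mu=k\int_{S^1}l\,ds=4\pi^2Rk .
\end{align*}
Therefore $|\nabla\theta|=2/R$, the frame $(e_1,e_2)$ is smooth on all of $\Sigma$, and $\vec H=2ie_1/R$.

By Lemma~\ref{lem:iso}, \eqref{circle} and \eqref{frame} hold for almost every $s$. The corresponding level sets have dense union because $\theta$ is a submersion. Hence $D_{e_2}e_2=ie_1/R$ on all of $\Sigma$. This vector is normal, so it equals $h(e_2,e_2)$. Also $\nabla_{\nabla\theta}\nabla\theta=\frac12\nabla|\nabla\theta|^2=0$, so $\nabla_{e_1}e_1=0$. It follows that
\begin{align}\label{ode}
D_{e_1}e_1=h(e_1,e_1)=\vec H-h(e_2,e_2)=\frac{i}{R}\,e_1 .
\end{align}

Fix one level set $\Gamma_s$ satisfying \eqref{circle} and \eqref{frame}. Let $\xi:\R\to\C^2$ be the image under $X$ of an integral curve of $e_1$ starting on $\Gamma_s$. By \eqref{ode} and \eqref{frame}, $\xi''=i\xi'/R$ and $\xi'(0)=i(\xi(0)-c)/R$, so
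\begin{align*}
\xi(\tau)=c+e^{i\tau/R}\big(\xi(0)-c\big).
\end{align*}
Every integral curve of $e_1$ meets $\Gamma_s$, since $\theta$ increases along it at the rate $2/R$. Consequently, $X(\Sigma)$ is the set of all points
\begin{align*}
c+Re^{i\psi}(a\cos t+b\sin t)=c+\frac{R}{\sqrt2}\Big(e^{i(\psi+t)}\,\frac{a-ib}{\sqrt2}+e^{i(\psi-t)}\,\frac{a+ib}{\sqrt2}\Big)
\end{align*}
with $\psi,t\in\R$. The vectors $(a\mp ib)/\sqrt2$ form a unitary basis, so this set is a Clifford torus $T$.

The local isometry $X:\Sigma\to T$ of closed surfaces is a covering, say with $d$ sheets. Then $2\pi^2=\W(\Sigma)=d\,\W(T)=2\pi^2d$. Thus $d=1$, and $X$ is an embedding.
\end{proof}

Since every Clifford torus has energy $2\pi^2$, Propositions~\ref{prop:ineq} and~\ref{prop:eq} prove the theorem.

\begin{rmk}
The function $\beta$ can change sign, which is why we truncate it. Let $X(\psi,t)=\zeta(\psi)(\cos t,\sin t)$ with $\zeta(\psi)=3+e^{i\psi}$. Then $\theta=\arg(\zeta\zeta')$ depends only on $\psi$ and defines an increasing diffeomorphism of the circle. Since $\lambda=\frac12\zeta^2\,dt$, we get $\beta(\theta(\psi))=\pi|\zeta(\psi)|(1+3\cos\psi)$.
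\end{rmk}

\end{document}
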